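# The circle is the most superfluid closed waveguide for an attractive Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

## Abstract

We study an attractive Bose-Einstein condensate in a closed waveguide of arbitrary shape, using the 1D Gross-Pitaevskii equation with the quantum-curvature potential. We prove an isoperimetric inequality: at fixed length and at every attraction strength, no waveguide has a larger ground-state superfluid fraction than the circle. Equality holds only for constant curvature. The bound is explicit, holds for any external potential, and gives the strong-coupling decay of the superfluid fraction in every waveguide up to a constant factor. We also prove that every non-circular planar waveguide with a discrete rotational symmetry loses that symmetry at a weaker attraction than the circle. For an ellipse of eccentricity $\epsilon\to1$ the critical attraction is exponentially small in $1/(1-\epsilon^2)$, and we determine the exponent.

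## 1 Introduction

Can the shape of a waveguide protect the superfluidity of an attractive condensate? Confinement to a curve produces a potential proportional to the squared curvature [1,2]. For a single particle on a closed curve of given length, the circle is known to maximize the ground-state energy [3]. For attractive bosons the circle is also the solvable case. Its uniform ground state turns into a soliton at a critical interaction [4–6], and the superfluid response of this soliton has been calculated [7].

Salasnich [8] considered an elliptical waveguide. He found numerically a transition from a two-peak to a one-peak ground state, a rapid fall of the superfluid fraction beyond it, and a weak dependence of the critical strength on the eccentricity. Three-dimensional simulations followed for ideal and repulsive gases [9]. Other recent work [10,11] has examined Leggett's formula [12], which takes the density profile as an input. For attraction, we know of no bound on the superfluid fraction in terms of the coupling and length alone, apart from $f_s\le1$.

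In this paper we find the best such bound. Let $L$ be the length of the waveguide and $\gamma<0$ the interaction strength of Ref. [8]. Our main result, Theorem 3, is that for $|\gamma|L>\pi^2$ every ground state in every closed waveguide satisfies

$$
f_s\le(1-k^2)\frac{K(k)^2}{E(k)^2},\qquad\text{where}\quad 4K(k)E(k)=|\gamma|L .
$$

Here $K$ and $E$ are the complete elliptic integrals, and the right-hand side is the value for the circle. Theorem 4 shows that every waveguide attains this bound up to a constant factor at strong coupling. Theorems 1 and 2 concern the transition. The first shows that the circle keeps its symmetry longest. The second shows that the dependence on the eccentricity becomes exponential once the curvature formula of Refs. [8,9] is corrected.

Our proof inserts the extremal functions of a model problem into a Sobolev inequality. This idea comes from the diameter theorem of Bakry and Ledoux [13], and we center the trial functions in the spirit of Hersch [14]. The model here is an elliptic function rather than a sphere. The comparison rests on a product formula with a positive kernel and on a continuation in the elliptic modulus.

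## 2 Quantum-curvature potential and the circular waveguide

We set $\hbar=m=1$ and measure lengths in a unit $a$, which for an ellipse is the major semi-axis. The interaction strength is $\gamma=2aa_s(N-1)/l_\perp^2$, where $a_s$ is the scattering length, $N$ the atom number and $l_\perp$ the transverse width. We write $g=-\gamma\ge0$. The stationary equation of Ref. [8] is

$$
-\Phi''+V\Phi-2g\Phi^3=2\mu\Phi,\qquad V(s)=-\frac{\kappa(s)^2}{4}, \tag{1}
$$

with $s$ the arclength and $\kappa$ the curvature. A ground state is an $L$-periodic minimizer of

$$
e[\Phi]=\int_0^L\left(|\Phi'|^2+V|\Phi|^2-g|\Phi|^4\right)ds,\qquad \int_0^L|\Phi|^2ds=1 . \tag{2}
$$

Ground states exist and are strictly positive up to a constant phase, which we remove. Except in Section 3 and Theorem 2, $V$ may be any continuous periodic function. After adding a constant we assume $V\le0$.

With $\rho=\Phi^2$ we define

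$$
I=\int_0^L\rho^2ds,\qquad T=\int_0^L\frac{ds}{\rho},\qquad f_s=\frac{L^2}{T}. \tag{3}
$$

The last expression is Leggett's superfluid fraction [8,10,12]. The Cauchy-Schwarz inequality gives $LI\ge1$ and $f_s\le1$, with equality only for uniform $\rho$.

To describe the circle, take $0<k<1$ and put

$$
r(x)=\mathrm{dn}^2(x,k),\qquad p=1-k^2,\qquad \lambda=1+p .
$$

The function $r$ is even, has period $2K$, and satisfies

$$
r'^2=4r(1-r)(r-p),\qquad r''=-6r^2+4\lambda r-2p,\qquad r(x)\,r(x+K)=p. \tag{4}
$$

The integrals of $1$, $r$, $r^2$ and $1/r$ over a period are, respectively,

$$
L_k=2K,\qquad g_k=2E,\qquad A_k=\tfrac23(2\lambda E-pK),\qquad T_k=\frac{2E}{p}. \tag{5}
$$

We shall use the combinations

$$
X(k)=L_kg_k,\qquad Y(k)=\frac{L_k^3}{T_k},\qquad R(k)=\frac{g_k^3}{A_k},\qquad Z_k=A_kT_k . \tag{6}
$$

All four tend to $\pi^2$ as $k\to0$. As $k\to1$, $X$ and $Z_k$ diverge and $R\to6$.

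For constant $V$ the ground states are known [6, Prop. 3.2]. If $gL\le\pi^2$ the ground state is uniform. If $gL>\pi^2$ it is proportional to a translate of $\mathrm{dn}(2Ks/L,k_0)$, where $X(k_0)=gL$. We denote its values of $f_s$ and $I$ by $f_\circ$ and $I_\circ$. In the first case $f_\circ=1$ and $I_\circ=1/L$. In the second,

$$
f_\circ=\frac{Y(k_0)}{gL}=\frac{pK^2}{E^2},\qquad I_\circ=\frac{g}{R(k_0)} . \tag{7}
$$

**Lemma 1.** *$X$ is strictly increasing, while $Y$ and $R$ are strictly decreasing. Moreover $A_k/L_k>p$.*

*Proof.* Let $\eta=E/K$ be the mean of $r$. The mean of $1/r$ is $\eta/p$, so $\eta^2>p$. The mean of $r^2$ is $A_k/L_k=(2\lambda\eta-p)/3$, and it exceeds $\eta^2$. This proves the last claim and shows that $q=3\eta^2-2\lambda\eta+p$ is negative. The formulas $dE/dk=(E-K)/k$ and $dK/dk=(E-pK)/(kp)$ give

$$
\frac{X'}{X}=\frac{\eta^2-p}{kp\eta}>0,\qquad \frac{Y'}{Y}=\frac{q}{kp\eta}<0,\qquad \frac{R'}{R}=\frac{3q}{k\eta(2\lambda\eta-p)}<0 .\qquad\blacksquare
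$$

## 3 Geometry of the elliptical waveguide

Let $\delta=1-\epsilon^2$. The ellipse $(\cos\phi,\sqrt\delta\,\sin\phi)$ has

$$
ds=(\sin^2\phi+\delta\cos^2\phi)^{1/2}d\phi,\qquad
\kappa=\frac{\sqrt\delta}{(\sin^2\phi+\delta\cos^2\phi)^{3/2}} . \tag{8}
$$

Equation (15) of Ref. [8] and Eq. (10) of Ref. [9] have $\sqrt\delta$ in place of $\delta$ in the denominator. They give a maximal curvature $\delta^{-1/4}$, whereas the true value is $\delta^{-1}$. Theorems 1, 3 and 4 apply to either function. Theorem 2 concerns the true curvature (8).

Near a tip of the ellipse we set $\tan\phi=\sqrt\delta\,\tau$ and obtain

$$
ds=\frac{\delta(1+\tau^2)^{1/2}}{(1+\delta\tau^2)^{3/2}}\,d\tau,\qquad
\delta\kappa=\left(\frac{1+\delta\tau^2}{1+\tau^2}\right)^{3/2}.
$$

In the variable $z=s/\delta$, the function $\delta^2\kappa^2/4$ therefore converges locally uniformly, as $\delta\to0$, to the well of a parabola:

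$$
w(z)=\frac{1}{4(1+\tau^2)^3},\qquad z=\int_0^\tau\sqrt{1+\tau'^2}\,d\tau' . \tag{9}
$$

The curvature decreases monotonically away from the tips, and $w$ vanishes at infinity. Hence $-\delta^2V$ differs uniformly by $o(1)$ from two copies of $w$ centered at the tips. Their distance $L/(2\delta)$ diverges, with $L\to4$.

Let $-\beta^2$ be the lowest eigenvalue of $-d^2/dz^2-w$ on the line, and let $\Lambda$ be the lowest eigenvalue of $-d^2/ds^2+V$ on the ellipse. The standard localization formula, with cutoffs varying over distances of order $1/\delta$ in $z$, gives

$$
\delta^2\Lambda\to-\beta^2 . \tag{10}
$$

The constant $\beta$ satisfies

$$
0.14<\beta\le\tfrac16 . \tag{11}
$$

Indeed, $\int w\,dz=1/3$ and $\int|z|w\,dz=(1+2\ln2)/12<1/5$. The trial state $\sqrt c\,e^{-c|z|}$ thus has energy at most $\frac75c^2-\frac13c$, which gives $\beta^2\ge5/252$. Conversely, a normalized $\psi$ obeys $\|\psi\|_\infty^2\le\|\psi'\|_2$. Its energy is therefore at least $\|\psi'\|_2^2-\frac13\|\psi'\|_2\ge-\frac1{36}$.

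## 4 Ground state in a closed waveguide

We first eliminate the potential by the familiar substitution $\Phi\to\Phi f$ [15]. Let $\Phi$ be a positive normalized solution of Eq. (1), and let $f$ be real and periodic. Integration by parts gives

$$
\int\left[(\Phi f)'^2+(V-2\mu)\Phi^2f^2\right]ds=\int\rho f'^2ds+2g\int\rho^2f^2ds . \tag{12}
$$

If $\int\rho f^2ds=1$, it follows that

$$
e[\Phi f]-e[\Phi]=\int\rho f'^2ds-g\int\rho^2(f^2-1)^2ds . \tag{13}
$$

Now introduce a coordinate $t$ of period one, a weighted average, and a number $Z$:

$$
t(s)=\frac1T\int_0^s\frac{ds'}{\rho(s')},\qquad
\langle f\rangle=\frac1I\int_0^L\rho^2f\,ds,\qquad
Z=gIT=gL\,\frac{LI}{f_s}. \tag{14}
$$

Note that $Z\ge gL$. A dot will denote $d/dt$.

**Lemma 2.** *Let $\Phi$ be a ground state with $g>0$. Then every real periodic $f\in H^1$ satisfies*

$$
\langle f^4\rangle^{1/2}-\langle f^2\rangle\le\frac1{2Z}\int_0^1\dot f^2dt . \tag{15}
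$$

*In particular, with $c_1=\langle e^{2\pi it}\rangle$,*

$$
Z\left(1-|c_1|^2\right)\le\pi^2 . \tag{16}
$$

*Proof.* Put $c=\int\rho f^2ds$ and apply Eq. (13) to $f/\sqrt c$. Minimality gives

$$
\int\rho f'^2ds\ge gI\left(\frac{\langle f^4\rangle}{c}-2\langle f^2\rangle+c\right)\ge2gI\left(\langle f^4\rangle^{1/2}-\langle f^2\rangle\right).
$$

The left-hand side equals $T^{-1}\int_0^1\dot f^2dt$, which proves (15).

Expanding (15) to second order around $f=1$ gives $\langle\varphi^2\rangle-\langle\varphi\rangle^2\le(4Z)^{-1}\int_0^1\dot\varphi^2dt$. Adding this inequality for $\varphi=\cos2\pi t$ and $\varphi=\sin2\pi t$ gives (16). $\blacksquare$

Inequality (15) expresses the known fact that a minimizer at fixed norm also has least action at its chemical potential [16].

**Lemma 3.** *Let $\Phi$ be a positive normalized solution of Eq. (1), and put $M^2=-2\mu$.*

*(a) If $gT\rho_{\max}<1$, then $\Phi$ is the unique ground state.*

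*(b) If $d(s)$ is the distance from $s$ to the nearest global maximum of $\rho$, then $\rho(s)\ge\rho_{\max}e^{-2Md(s)}$.*

*Proof.* (a) Let $f\ge0$ be nonconstant with $\int\rho f^2ds=1$, and put $\omega=\max f-\min f$. The total variation of $f$ is at least $2\omega$, so $\int\rho f'^2ds\ge4\omega^2/T$. Since $f$ takes the value $1$, we have $|f-1|\le\omega$, and hence

$$
\int\rho^2(f^2-1)^2ds\le\omega^2\rho_{\max}\int\rho(f+1)^2ds\le4\omega^2\rho_{\max}.
$$

Thus the right-hand side of Eq. (13) is positive.

(b) At an extremum of the periodic function $\Phi'/\Phi$ we have $(\Phi'/\Phi)^2=\Phi''/\Phi=M^2+V-2g\rho\le M^2$. Therefore $M^2\ge0$ and $|\Phi'/\Phi|\le M$ everywhere. $\blacksquare$

## 5 Quantum phase transition

Suppose that $V(s+L/j)=V(s)$ for an integer $j\ge2$, as for the ellipse with $j=2$. We call a state symmetric if it has the same period $L/j$. Two thresholds describe the transition:

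- $g_-$ is the largest number such that the ground state is unique for all $0\le g<g_-$;
- $g_+$ is the supremum of the $g$ for which a symmetric ground state exists.

A unique ground state is symmetric, so $g_-\le g_+$. For $g>g_+$ every ground state breaks the symmetry. We do not need to know whether the two thresholds coincide.

**Theorem 1.** *Every symmetric ground state satisfies*

$$
gL\le\pi^2\,\frac{f_s}{LI}\le\pi^2f_s . \tag{17}
$$

*Consequently $g_+L\le\pi^2$, with equality if and only if $V$ is constant.*

*Proof.* For a symmetric state $t(s+L/j)=t(s)+1/j$. Hence $c_1=e^{2\pi i/j}c_1$, so $c_1=0$. Inequality (16) becomes $Z\le\pi^2$, which is (17).

Ground states with bounded $g$ are bounded in $H^1$, and their limits are ground states. A symmetric ground state therefore exists at $g=g_+$. If $g_+L=\pi^2$, inequality (17) forces $LI=1$. Then $\rho$ is uniform, and Eq. (1) shows that $V$ is constant. The converse is the result for the circle quoted in Section 2. $\blacksquare$

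Thus every ellipse with $\epsilon>0$ breaks its symmetry strictly before the circle of the same length. For elongated ellipses the difference is exponentially large.

**Theorem 2.** *For the ellipse, with $\beta$ as in Section 3,*

$$
\lim_{\epsilon\to1}(1-\epsilon^2)\ln g_\pm=-2\beta . \tag{18}
$$

*Uniformly for bounded $g\ge0$, all ground states satisfy $(1-\epsilon^2)\ln f_s\le-2\beta+o(1)$. Symmetric ground states satisfy this with equality.*

*Proof.* Let $g$ be bounded. Let $\Phi$ be either a ground state or a positive minimizer of (2) among symmetric functions. In both cases $\Phi$ solves Eq. (1).

The linear ground state is symmetric and can serve as a trial state, so $\Lambda-gI\le e[\Phi]\le\Lambda<0$. Since $M^2=-e[\Phi]+gI$ and $I\le\rho_{\max}$,

$$
-\Lambda\le M^2\le-\Lambda+2g\rho_{\max}.
$$

We also have $\rho_{\max}\le1/L+\|\Phi'\|_2$ and $\|\Phi'\|_2^2\le(4\delta^2)^{-1}+g\rho_{\max}$. Hence $\rho_{\max}=O(1/\delta)$, and Eq. (10) gives $\delta M\to\beta$.

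If $\Phi$ is symmetric, then $d(s)\le L/4$, and Lemma 3(b) gives

$$
T\rho_{\max}\le Le^{ML/2}=e^{(2\beta+o(1))/\delta}. \tag{19}
$$

Applying Lemma 3(a) to the symmetric minimizer, we find $g_-\ge e^{-(2\beta+o(1))/\delta}$. Since $\rho_{\max}\ge1/L$, Eq. (19) also gives $f_s\ge e^{-(2\beta+o(1))/\delta}$ for symmetric ground states.

For the opposite bounds fix $0<\vartheta<\beta$, and choose $z_0>0$ with $w(z_0)<\beta^2-\vartheta^2$. Consider either of the two arcs whose points are farther than $z_0\delta$ from both tips. It has length $\ell=L/2-2z_0\delta$, and we call its midpoint $s_0$. For small $\delta$ we have $\Phi''\ge(\vartheta/\delta)^2\Phi$ on this arc. The maximum principle gives

$$
\Phi(s)\le\sqrt{\rho_{\max}}\;\frac{\cosh\left(\vartheta(s-s_0)/\delta\right)}{\cosh\left(\vartheta\ell/2\delta\right)} .
$$

Integrating $1/\rho$ over $|s-s_0|\le\delta$, we obtain $T\ge c\,\delta^2e^{\vartheta\ell/\delta}$ with $c>0$ independent of $\delta$. Since $\ell\to2$ and $\vartheta<\beta$ is arbitrary, $f_s\le e^{-(2\beta-o(1))/\delta}$. Theorem 1 shows that $g_+$ is bounded, and inequality (17) then transfers this bound to $g_+$. $\blacksquare$

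The weak dependence on $\epsilon$ found in Ref. [8] therefore does not persist for elongated ellipses. The mechanism behind Eq. (18) is tunnelling between the tips, as for other widely separated double wells [17].

## 6 Superfluid fraction

We now drop every symmetry assumption.

**Theorem 3.** *For every $V$, every $g>0$ and every ground state,*

$$
f_s\le f_\circ\qquad\text{and}\qquad I\ge I_\circ . \tag{20}
$$

*Equality holds in either inequality if and only if $V$ is constant. Among planar waveguides of given length, the circle is thus the unique maximizer of the superfluid fraction at each attraction.*

For $gL\le\pi^2$ the theorem follows from the remark after Eq. (3), since a uniform solution of Eq. (1) requires constant $V$. The content of the theorem is the range $gL>\pi^2$.

### 6.1 A product formula with a positive kernel

**Lemma 4.** *For $0<k<1$ and $0<|y|<K$ there is a positive continuous $2K$-periodic function $J_y$ such that, for all real $x$,*

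$$
r(x)\,r(x+y)=\int_0^{2K}J_y(z)\,r(x+z)^2dz . \tag{21}
$$

*Proof.* Since $r$ is even, we may assume $0<y<K$. Put $\alpha(y)=\mathrm{cs}^2y$, where $\mathrm{cs}=\mathrm{cn}/\mathrm{sn}$. This function is positive on $(0,K)$, with $\alpha'<0$. With $K'=K(\sqrt p)$, the standard translation formulas give

$$
r(z+iK')=-\alpha(z),\qquad r(z+K+iK')=-p/\alpha(z).
$$

The first of these and Eq. (4) imply

$$
\alpha'^2=4\alpha(\alpha^2+\lambda\alpha+p),\qquad \alpha''=6\alpha^2+4\lambda\alpha+2p . \tag{22}
$$

*Construction.* We use the addition theorem in the form

$$
r(x)r(x+y)=-\alpha\,[r(x)+r(x+y)]-\alpha'\int_0^yr(x+z)\,dz+C, \tag{23}
$$

where $\alpha$ and $\alpha'$ are evaluated at $y$, and

$$
C=-p\left(1+\alpha'\int_0^y\frac{dz}{\alpha(z)}\right).
$$

To verify it, note that $r$ has one double pole per period cell, with zero residue. Both sides of (23) are therefore elliptic functions of $x$. At $x=iK'+\xi$ both have principal part $\alpha\xi^{-2}+\alpha'\xi^{-1}$. At $x=iK'-y+\xi$ both have principal part $\alpha\xi^{-2}-\alpha'\xi^{-1}$. Their difference is constant, and it vanishes at $x=K+iK'$.

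Let $\sigma=2\sqrt\lambda$. The periodic Green function of $-d^2/dz^2+\sigma^2$ is

$$
G(z)=\frac{\cosh\sigma(z-K)}{2\sigma\sinh\sigma K},\qquad0\le z\le2K .
$$

Equation (4) gives $r=6\,G*r^2+p/(2\lambda)$. We insert this into the right-hand side of (23). Let $\nu$ be the signed measure with point masses $-\alpha(y)$ at $0$ and at $y$, and with constant density $-\alpha'(y)$ on $(0,y)$. Then Eq. (21) holds with

$$
J_y=6\,G*\nu+\frac{D}{A_k},\qquad D=C-\frac{p}{2\lambda}(2\alpha+y\alpha').
$$

We show that both terms are positive.

*The constant term.* We have $D=-p\,\alpha'\chi(y)$, where

$$
\chi(y)=\int_0^y\frac{dz}{\alpha(z)}+\frac{y}{2\lambda}+\frac{\lambda+\alpha}{\lambda\alpha'} .
$$

Here $\chi(0^+)=0$, and Eq. (22) gives

$$
\lambda\alpha'^2\chi'=\left(\frac\lambda\alpha+\frac32\right)\alpha'^2-(\lambda+\alpha)\alpha''=2p(2\alpha+\lambda)>0 .
$$

Hence $\chi>0$ and $D>0$.

*The convolution term.* The measure $\nu$ is symmetric about $y/2$. For $y\le z\le2K$ we thus have $(G*\nu)(z)=B\,G(z-y/2)$, where

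$$
B=\int\cosh\sigma\left(z-\tfrac y2\right)d\nu(z)
=\frac{2}{u^3}\left[u'\,\frac{\sinh\sqrt\lambda\,y}{\sqrt\lambda}-u\cosh\sqrt\lambda\,y\right]
$$

and $u=\alpha^{-1/2}=\mathrm{sc}\,y$. This function obeys $u''=\lambda u+2pu^3$. The bracket vanishes at $y=0$ and has derivative $2pu^3\sinh(\sqrt\lambda\,y)/\sqrt\lambda>0$. Hence $B>0$, and $G*\nu>0$ on $[y,2K]$.

On $(0,y)$ we have $(-d^2/dz^2+\sigma^2)(G*\nu)=-\alpha'(y)>0$, with positive values at both endpoints. The maximum principle gives $G*\nu>0$ there as well. $\blacksquare$

### 6.2 Comparison with the circle

Fix a ground state with $gL>\pi^2$. Then $Z>\pi^2$, and inequality (16) shows that $c_1\ne0$. Let $k_*\in(0,1)$ be the smallest solution of $Z_k=Z$, so that $Z_k<Z$ for $k<k_*$.

For a modulus $k$ and a center $t_0$, we transplant the circular solution onto our waveguide by defining $x=x(t)$ through

$$
t-t_0=\frac1{T_k}\int_0^x\frac{dx'}{r(x')} . \tag{24}
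$$

When $t$ increases by one, $x$ increases by $2K$. We introduce three $2K$-periodic functions of $y$:

$$
F(y)=\left\langle\frac{r(x+y)}{r(x)}\right\rangle,\qquad
H(y)=\left\langle\frac{r(x+y)^2}{r(x)^2}\right\rangle,\qquad
F_k(y)=\frac1{A_k}\int_0^{2K}r(x)r(x+y)\,dx .
$$

We apply Lemma 2 to $f=\mathrm{dn}(x+y)/\mathrm{dn}\,x$. Both $\mathrm{dn}\,x$ and its translate solve $-v''+\lambda v=2v^3$. The integration by parts leading to Eq. (12) therefore gives

$$
\int_0^1\dot f^2dt=T_k\int_0^{2K}r\,(\partial_xf)^2dx=2Z_k\,[1-F_k(y)] .
$$

Inequality (15) becomes

$$
\sqrt{H(y)}\le F(y)+\frac{Z_k}{Z}\,[1-F_k(y)] . \tag{25}
$$

Call $(k,t_0)$ *admissible* if $H(y)\le1$ for all $y$. Dividing Eq. (21) by $r(x)^2$ and averaging gives $F(y)=\int J_yH\,dz$. Integrating Eq. (21) over $x$ gives $F_k(y)=\int J_y\,dz$. Since $J_y>0$, an admissible pair satisfies

$$
F(y)\le F_k(y)\quad\text{for all }y, \tag{26}
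$$

where the values $y=0,\pm K$ follow by continuity. Integrating $H\le1$ and (26) over a period in $y$, we obtain

$$
\langle r^{-2}\rangle\le\frac{L_k}{A_k},\qquad\langle r^{-1}\rangle\le\frac{g_k}{A_k}. \tag{27}
$$

**Lemma 5.** *There is a center $t_0$ such that $(k_*,t_0)$ is admissible.*

*Proof.* The function $h=(H-1)/k^2$ is smooth in $(y,k^2,t_0)$, including at $k=0$, and it always vanishes at $y=0$. Suppose that at some $(k,t_0)$

$$
h'(0)=0,\qquad h''(0)<0,\qquad h(y)<0\ \text{ for }0<|y|\le K,\qquad \partial_{t_0}h'(0)\ne0 . \tag{28}
$$

By the implicit function theorem, for each nearby modulus we can adjust $t_0$ to keep $h'(0)=0$. The second and third conditions then persist, by continuity in $C^2$. So every nearby positive modulus has an admissible center.

*Start.* As $k\to0$ we have $r=1-k^2\sin^2x+O(k^4)$ and $x=\pi(t-t_0)+O(k^2)$. At $k=0$, therefore,

$$
h(y)=\mathrm{Re}\left[c_1e^{-2\pi it_0}\left(e^{2iy}-1\right)\right].
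$$

Choosing $2\pi t_0=\arg c_1$ gives $h=|c_1|(\cos2y-1)$ and $\partial_{t_0}h'(0)=4\pi|c_1|$. Since $c_1\ne0$, conditions (28) hold. All small $k>0$ thus have an admissible center.

*Continuation.* Let $(k,t_0)$ be admissible with $0<k<k_*$. Inequalities (25) and (26) give

$$
\sqrt{H(y)}\le1-\left(1-\frac{Z_k}{Z}\right)[1-F_k(y)] .
$$

The function

$$
1-F_k(y)=\frac{1}{2A_k}\int_0^{2K}[r(x+y)-r(x)]^2dx
$$

is positive for $0<|y|\le K$ and has a nondegenerate zero at $y=0$. This proves the first three conditions in (28).

For the fourth, we have $H'(0)=2\langle r'/r\rangle$, and Eq. (24) gives $\partial_{t_0}x=-T_kr$. By Eq. (4),

$$
\partial_{t_0}H'(0)=-2T_k\left\langle r''-\frac{r'^2}{r}\right\rangle=4T_k\left(\langle r^2\rangle-p\right).
$$

This is positive, because $\langle r^2\rangle\ge\langle r^{-2}\rangle^{-1}\ge A_k/L_k>p$ by (27) and Lemma 1.

*Conclusion.* The moduli having an admissible center form a closed subset of $(0,k_*]$, since $t_0$ ranges over a compact circle. This subset contains all small $k$, and it contains a neighborhood of each of its points below $k_*$. It is therefore all of $(0,k_*]$. $\blacksquare$

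### 6.3 Proof of Theorem 3

Take the admissible pair with $k=k_*$, so that $Z_k=Z=gIT$. Equation (24) gives $\int_0^1r\,dt=L_k/T_k$ and $\int_0^1r^2dt=g_k/T_k$. We use $ds/\rho=T\,dt$, Hölder's inequality and (27) to obtain

$$
L=\int\left(\frac{\rho^2}{r^2}\right)^{1/3}\left(\frac r\rho\right)^{2/3}ds
\le\left(\frac{IL_k}{A_k}\right)^{1/3}\left(\frac{TL_k}{T_k}\right)^{2/3}, \tag{29}
$$

$$
1=\int\left(\frac{\rho^2}{r}\right)^{2/3}\left(\frac{r^2}\rho\right)^{1/3}ds
\le\left(\frac{Ig_k}{A_k}\right)^{2/3}\left(\frac{Tg_k}{T_k}\right)^{1/3}. \tag{30}
$$

Cubing and using $gIT=A_kT_k$, we find

$$
gLf_s\le Y(k_*),\qquad \frac gI\le R(k_*). \tag{31}
$$

The product of the two left-hand sides with $Z$ is $(gL)^3$. The product of the two right-hand sides with $Z_{k_*}$ is $X(k_*)^3$. Hence $X(k_0)=gL\le X(k_*)$, and Lemma 1 gives $k_0\le k_*$. By Lemma 1 again,

$$
gLf_s\le Y(k_*)\le Y(k_0)=gLf_\circ,\qquad \frac gI\le R(k_*)\le R(k_0)=\frac g{I_\circ}.
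$$

This is (20).

Suppose that either inequality in (20) is an equality. Then $k_*=k_0$, and Hölder's inequality is saturated in (29) or in (30). In both cases $\rho(s)$ is proportional to $r(x(s))$. Then $dx/ds=T_kr/(T\rho)$ is constant, so $\Phi$ is a normalized translate of $\mathrm{dn}(2Ks/L,k_0)$. This function solves Eq. (1) with the same $g$ and a constant potential. Subtracting the two equations shows that $V$ is constant. The converse is Eq. (7). $\blacksquare$

### 6.4 Strong attraction

For $g\to\infty$ we have $K=gL/4+o(1)$, $E\to1$ and $p\sim16e^{-2K}$. Hence

$$
f_\circ\sim(gL)^2e^{-gL/2}. \tag{32}
$$

**Theorem 4.** *For each $V$ there is $c>0$ such that, for all sufficiently large $g$, every ground state satisfies $c\,f_\circ\le f_s\le f_\circ$.*

*Proof.* Only the lower bound remains. Let $e(g)$ be the minimum of (2). For $V=0$ its derivative is $-I_\circ=-g/R(k_0)$, which equals $-g/6$ up to an exponentially small term. Since $V$ is bounded, $e(g)=-g^2/12+O(1)$.

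Using the ground state as a trial state at coupling $g+1$ gives $I\le e(g)-e(g+1)=g/6+O(1)$. Therefore

$$
M^2=-e(g)+gI\le\frac{g^2}{4}+O(g).
$$

Thus $M\le M_1=g/2+c'$ for some constant $c'>0$. Lemma 3(b) gives $T\le e^{M_1L}/(M_1\rho_{\max})$. By Theorem 3 and Lemma 1, $\rho_{\max}\ge I\ge I_\circ\ge g/\pi^2$. Hence

$$
f_s\ge\frac{e^{-c'L}}{2\pi^2}\,(gL)^2e^{-gL/2},
$$

and Eq. (32) completes the proof. $\blacksquare$

The superfluid fraction is therefore positive at every finite attraction. The shape of the waveguide affects neither the exponent nor the power of $g$ in its decay.

## 7 Conclusions

The fall of the superfluid fraction found numerically for ellipses in Ref. [8] obeys a sharp law that holds for all closed waveguides. No deformation and no added potential can raise the ground-state value above that of the circle. At twice the critical attraction of the circle, for example, Eq. (7) gives $f_\circ\approx0.02$, so no ring of that length retains more than about two percent. Among symmetric planar waveguides the circle also keeps its symmetry longest, while in an elongated ellipse an exponentially weak attraction breaks it.

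These statements concern ground states of the 1D mean-field model, and we make no claim about metastable states. The model describes a real trap when the transverse width is small compared with the soliton size and the smallest radius of curvature. For the ellipse this requires $l_\perp\ll a(1-\epsilon^2)$. Whether the circle remains optimal at finite transverse width is an open question.
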